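\documentclass[aps,pra,twocolumn,10pt]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm,braket}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\G}{\mathcal{G}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ot}{\tilde{O}}

\begin{document}
\title{Tight Hardware Requirements for Hybrid Quantum-Classical DMFT}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine analytically how much gate noise the impurity solver of hybrid quantum-classical dynamical mean-field theory (DMFT) can tolerate. For half-filled two-site DMFT, where emulation had indicated two-qubit fidelities of 99\% to 99.9\%, we give a scheme without two-qubit gates that reaches the exact solution under any angle-independent noise leaving a nonzero signal. For an arbitrary bath with energy scale $W$ and many-body gap $\Delta$, we prove that an error per gate of $\varepsilon/(W\tau+W/\Delta)$, up to logarithmic factors, suffices to measure the Green's function at time $\tau$ with accuracy $\varepsilon$. The bound includes ground-state preparation, uses no error correction and is independent of the number of bath sites. It is optimal up to logarithms among schemes in which the interaction enters through gate angles. Without a gap, the same holds for a state within energy $\delta$ of the ground state, with $\delta$ in place of $\Delta$.
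\end{abstract}
\maketitle

\section{Introduction}

A quantum processor without error correction can run only as many gates as its error rate allows. For each proposed application one should therefore know the required gate fidelity, and how it changes with the size of the problem. A prominent application is dynamical mean-field theory (DMFT)~\cite{georges}, which replaces a lattice of correlated electrons by an impurity in a self-consistent bath. In its hybrid form, the processor measures the impurity Green's function and a classical computer updates the bath~\cite{bauer,kreula}.

The smallest instance, two-site DMFT~\cite{potthoff}, has been run on hardware with Trotter circuits~\cite{keen}, variational circuits on two qubits~\cite{rungger} and fast-forwarded circuits of 77 CNOT gates~\cite{steckmann}. Jaderberg \emph{et al.}~\cite{jaderberg} estimated its hardware requirements by emulating noisy devices. With recompiled five-qubit circuits, a two-qubit fidelity of 99\% gave the quasiparticle weight within 10\%, and 99.9\% removed the visible bias. They left the requirements for larger baths as an open problem.

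For larger baths, compressed Trotter circuits need a number of gates proportional to the bath size times the number of time steps~\cite{hogan}. Sufficiently regular baths admit compact representations~\cite{thoenniss,huang} and nearly linear gate counts~\cite{yu}, but a DMFT iterate need not be regular. Static properties are now known to be classically tractable~\cite{bravyi,jiang,arunachalam}, whereas the real-time Green's function is BQP-complete for general baths~\cite{trowbridge}. Gapped ground states can be prepared with polynomially many gates~\cite{jiang}, by a method whose depth grows as the overlap of the trial state shrinks~\cite{lintong}. The effect of noise has been examined numerically~\cite{neutral}, but we know of no matching upper and lower bounds on the tolerable error.

Here we derive such bounds. We first remove the two-qubit fidelity requirement of two-site DMFT altogether, by writing its Green's function as the echo signal of one qubit. We then treat an arbitrary bath and show that the inverse gate error need only grow linearly, up to logarithms, with the evolution time and the inverse gap. The main step is a post-selected state preparation that does not amplify noise, however rarely it succeeds. A lower bound shows that this scaling cannot be improved within a natural class of schemes.

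Section~\ref{sec:model} specifies the impurity problem and the noise. Section~\ref{sec:results} presents the three results, and Sec.~\ref{sec:conclusion} discusses their scope. The proofs are in the appendices. We report no numerical simulations.

\section{Model}\label{sec:model}

We introduce the Hamiltonian in Sec.~\ref{sec:siam}, recall the self-consistency loop in Sec.~\ref{sec:loop} and define the noise in Sec.~\ref{sec:noise}.

\subsection{SIAM Hamiltonian}\label{sec:siam}

The single-impurity Anderson model (SIAM) with $N$ bath sites is
\begin{align}
H={}&H_d+\sum_{k\sigma}\xi_k c_{k\sigma}^\dagger c_{k\sigma}
+\sum_{k\sigma}V_k\,(d_\sigma^\dagger c_{k\sigma}+\mathrm{H.c.}),\notag\\
H_d={}&Un_\uparrow n_\downarrow-\mu(n_\uparrow+n_\downarrow),\label{eq:H}
\end{align}
where $n_\sigma=d_\sigma^\dagger d_\sigma$ and $\hbar=1$. We assume only that $|U|$, $|\mu|$, all $|\xi_k|$ and $(\sum_kV_k^2)^{1/2}$ are at most some energy $W$. The lowest eigenvalue of $H$ on Fock space is $E_0$. The solver must return the spin-averaged retarded Green's function at times $\tau\ge0$,
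\begin{equation}
\G(\tau)=iG^R_{\rm imp}(\tau)=\frac12\sum_\sigma\big\langle\{d_\sigma(\tau),d_\sigma^\dagger\}\big\rangle .
\end{equation}

\subsection{Hybrid quantum-classical DMFT routine}\label{sec:loop}

Each iteration measures $\G$ for the current bath and computes a new bath from the result. In half-filled two-site DMFT one has $N=1$, $\xi_1=0$, $\mu=U/2$ and $V_1=V$. Then $\G(\tau)=\alpha\cos\omega_1\tau+(1-\alpha)\cos\omega_2\tau$, and the update is~\cite{potthoff,jaderberg}
\begin{equation}
V_{\rm new}^2=Zt^{*2},\qquad
Z^{-1}=V^4\Big(\frac{\alpha}{\omega_1^4}+\frac{1-\alpha}{\omega_2^4}\Big).\label{eq:update}
\end{equation}
Here $t^*$ is the scaled hopping amplitude and $Z$ is the quasiparticle weight. The exact solution is $Z_*=\max\{0,1-U^2/36t^{*2}\}$.

\subsection{Noise model}\label{sec:noise}

The operations are qubit initialisation, single-qubit gates, CNOT gates between any two qubits, and readout. As in Ref.~\cite{jaderberg}, noise accompanies operations, and idle qubits are unaffected. We say that the noise has \emph{strength} $p$ if each instruction is replaced by a channel on the same qubits that differs from the ideal one by at most $p$ in diamond norm. These channels are unknown. They may differ between instructions, but are the same each time an instruction is executed.

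This definition covers coherent errors as well as the depolarizing and relaxation channels of Ref.~\cite{jaderberg}. For the latter, $p$ equals the gate infidelity up to a constant factor.

For the two-site result we allow noise of any strength, but require it to be \emph{angle independent}. This means that a single-qubit gate $\mathcal U$ is realised as $\mathcal N_2\circ\mathcal U\circ\mathcal N_1$ with fixed channels $\mathcal N_{1,2}$. Initialisation and readout errors are arbitrary but fixed. The model of Ref.~\cite{jaderberg} has this form when every gate is executed as a $U_3$ gate.

\section{Results}\label{sec:results}

We treat two-site DMFT in Sec.~\ref{sec:two} and an arbitrary bath in Sec.~\ref{sec:any}. Section~\ref{sec:opt} gives the matching lower bound, and Table~\ref{tab} collects the requirements.

\subsection{Fidelity requirement of two-site DMFT}\label{sec:two}

Define the $2\times2$ matrices
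\begin{equation}
h_1=-\tfrac U4\sigma^z+V\sigma^x,\qquad h_2=\tfrac U4\sigma^z+2V\sigma^x,
\end{equation}
and let $S$ be a unitary with $S\sigma^zS^\dagger=\sigma^y$. We show in Appendix~\ref{app:two} that
\begin{equation}
\G(\tau)=\bra0R^\dagger\sigma^zR\ket0,\quad
R=S^\dagger e^{ih_2\tau/2}e^{-ih_1\tau/2}S.\label{eq:echo}
\end{equation}
No ground-state preparation, ancilla or Trotter step is needed.

To remove the noise we use Pauli twirling~\cite{wallman,berg}. Each shot draws three random bits and applies $(\sigma^x)^{x_1}(\sigma^z)^{x_2}R(\sigma^z)^{x_3}$ as a single gate. We record the $\sigma^z$ outcome multiplied by $(-1)^{x_1}$. The mean of this record is $\kappa\G(\tau)$, with a contrast $\kappa$ that is independent of $\tau$ and $V$.

Let $\Omega=\sqrt{U^2/16+t^{*2}}+\sqrt{U^2/16+4t^{*2}}$. Starting from $V=t^*$, one iteration proceeds as follows.
\begin{enumerate}
\item In each of $M$ shots, draw $n\ge1$ with probability $6/(\pi n)^2$ and set $\tau=n\pi/\Omega$. Let $\bar y$ be the average of $(-1)^n$ times the record.
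\item Let $\bar\kappa$ be the average record of $M$ shots at $\tau=0$.
\item Set $\bar m_2=\max\{V^2,\ \Omega^2(1+2\bar y/\bar\kappa)/3\}$ and $Z=9V^2/(8V^2+\bar m_2)$, and update $V$ to $t^*\sqrt Z$.
\end{enumerate}
With exact averages, step 3 reproduces Eq.~(\ref{eq:update}).

\begin{theorem}\label{thm:two}
Let the noise be angle independent with $\kappa\neq0$, and suppose that $s=\sqrt{2\ln(80J)/M}\le|\kappa|/3$. For every $U$, with probability at least $95\%$, the result of $J$ iterations satisfies
\begin{equation}
|Z-Z_*|\le\frac{2\Omega^2s}{9|\kappa|t^{*2}}+\frac1{J+1}.\label{eq:twobound}
\end{equation}
\end{theorem}

The error can thus be made arbitrarily small at fixed noise, even at the Mott transition. For comparison, take the range $U\le3.5t^*$ of Ref.~\cite{jaderberg}, $J=50$, and $2M=24\times75{,}000$ shots per iteration. The bound is then below $0.012/|\kappa|+0.02$. A depolarizing gate with 75\% average fidelity and ideal readout has $\kappa=1/2$, and already gives $Z_*$ within 7\%.

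Compiling $R$ involves the same $2\times2$ algebra that solves the model classically. Theorem~\ref{thm:two} therefore also shows that two-site DMFT is not a test of entangling gates. The informative requirement is the one for large baths.

\subsection{Fidelity requirement for an arbitrary bath}\label{sec:any}

We call a scheme \emph{direct} if $U$ enters it only through the angles of single-qubit rotations $e^{-i\theta\sigma^a/2}$, with $|d\theta/dU|\le2/W$. All other instructions and all classical processing are independent of $U$, although they may adapt to measurement outcomes. Trotter evolution with time step at most $1/W$ is an example.

For an energy resolution $0<\delta\le W$ and an accuracy $0<\varepsilon<1/2$, put
\begin{equation}
X=1+W\tau+W/\delta,\qquad\Lambda=\log_2(X/\varepsilon).
\end{equation}
The notation $\Ot$ hides a fixed power of $\Lambda$.

\begin{theorem}\label{thm:any}
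There are an absolute constant $c$ and a direct scheme with the following properties, for every $N$ and every bath. Under any noise of strength
\begin{equation}
p\le\frac{\varepsilon}{X\Lambda^c},\label{eq:req}
\end{equation}
the scheme estimates, with probability at least $2/3$ and error at most $\varepsilon$, the function $\G(\tau)$ of a state with energy at most $E_0+\delta$.

If the ground level is nondegenerate, or a single spin multiplet, and has a gap $\Delta\ge2\delta$, the estimate is within $\varepsilon$ of the ground-state value.

Each circuit has $\Ot(X)$ operations on $\Ot(1+W\tau)$ qubits. The number of shots is polynomial in $W/\delta$ and $1/\varepsilon$. The classical work is polynomial in $N$, $X$ and $1/\varepsilon$.
\end{theorem}

Each shot has three stages.
\begin{enumerate}
\item Compress the bath to $O(\Lambda^2)$ modes and load a random occupation pattern.
\item Apply an energy filter $j$ times, where $j$ is random, and discard the shot unless every filter accepts.
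\item Add the remaining modes, evolve for time $\tau$, and read out a two-time correlator with one ancilla.
\end{enumerate}

The difficulty lies in stage 2. The trial state is only guaranteed a polynomially small ground-state overlap $a$. If one filter has error $q$, post-selecting on it can raise the error to $q/a$. Amplitude amplification avoids the post-selection, but lengthens the circuit by a factor $a^{-1/2}$~\cite{lintong}. Either way, the overlap would enter the fidelity requirement.

We instead choose $j$ with probability proportional to $2^j$, up to a maximum of order $\log(1/a)$. Only errors in the last filter can then spoil the accepted state, and the random choice bounds their weight by $O(q)$, whatever the value of $a$. The overlap affects the number of shots and the number of filters, the latter only logarithmically. Appendix~\ref{app:prep} gives the details.

Stage 3 must have nearly linear size without any smoothness of the bath. During a time interval of length $T$, the impurity couples to only $O(\Lambda)$ modes in each frequency bin of width $1/T$. Halving the interval allows neighbouring bins to be merged by a small change of basis. This is the principle of the classical butterfly algorithm~\cite{michielssen,candes}, and Appendix~\ref{app:time} turns it into a fermionic circuit.

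\subsection{Optimality of the requirement}\label{sec:opt}

For a direct scheme, unknown noise can imitate a shift of $U$ by an amount of order $pW$. No number of shots can distinguish the two. Appendix~\ref{app:lower} derives the following consequence.

\begin{theorem}\label{thm:lower}
Let $\varepsilon<1/120$ and $W\tau\ge2\pi$, and let $\Delta/W$ be below a sufficiently small absolute constant. Suppose that a direct scheme estimates the ground-state $\G$ at each time up to $\tau$, within $\varepsilon$ and with probability at least $2/3$. Suppose that it does so for all noise of strength $p$ and all models (\ref{eq:H}) with a nondegenerate ground state and gap at least $\Delta$. Then
\begin{equation}
p\le\frac{77\,\varepsilon}{W\tau+W/\Delta}.
\end{equation}
This holds with unlimited qubits, shots and classical processing, and even if the noise is purely stochastic.
\end{theorem}

With $\delta=\Delta/2$, Eq.~(\ref{eq:req}) is therefore tight up to logarithms in $\varepsilon$, $\tau$ and $\Delta$ simultaneously. Theorem~\ref{thm:two} is consistent with this, since that scheme is not direct and its noise is angle independent.

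\begin{table}[t]
\begin{tabular}{|l|ccc|}
\hline
Scheme & Qubits & CNOTs & Requirement\\ \hline
$N=1$, Ref.~\cite{jaderberg} & 5 & about 6 & 99\% to 99.9\%\\
$N=1$, Thm.~\ref{thm:two} & 1 & 0 & $\kappa\ne0$\\
Any $N$, Thm.~\ref{thm:any} & $\Ot(1+W\tau)$ & $\Ot(X)$ & $p\le\varepsilon/\Ot(X)$\\
Direct, Thm.~\ref{thm:lower} & any & any & $p=O(\varepsilon/X)$\\ \hline
\end{tabular}
\caption{Hardware requirements. The first row is a numerical estimate, the next two are sufficient conditions, and the last is a necessary condition with $\delta=\Delta/2$.}\label{tab}
\end{table}

\section{Conclusion}\label{sec:conclusion}

We have shown that half-filled two-site DMFT has no two-qubit fidelity threshold. For larger baths, the tolerable gate error of a direct impurity solver is $\varepsilon/(W\tau+W/\Delta)$ up to logarithms, whatever the number of sites. This answers the question of Ref.~\cite{jaderberg} at the level of scaling.

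Theorem~\ref{thm:any} is asymptotic and does not give a numerical fidelity for a particular device. Its worst-case shot count is a polynomial of high degree, because our bound on the trial overlap is crude. A better trial state would reduce it. The theorem concerns one call to the solver, and we do not prove convergence of the loop for $N>1$. It also excludes idle noise and assumes all-to-all connectivity. Finding the tight requirement without these two assumptions, and at finite temperature, remains open.

\appendix

\section{Two-site DMFT on one qubit}\label{app:two}

\subsection{Echo formula}

Add the constant $U/4$ to $H$ and write $c_\sigma=c_{1\sigma}$. On the two-electron states
\[
\frac{d_\uparrow^\dagger d_\downarrow^\dagger+c_\uparrow^\dagger c_\downarrow^\dagger}{\sqrt2}\ket{\rm vac},\qquad
\frac{d_\uparrow^\dagger c_\downarrow^\dagger+c_\uparrow^\dagger d_\downarrow^\dagger}{\sqrt2}\ket{\rm vac},
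\]
$H$ acts as $h_2$. On $d_\downarrow^\dagger\ket{\rm vac}$ and $c_\downarrow^\dagger\ket{\rm vac}$ it acts as $h_1$. The eigenvalues of $h_l$ are $\pm e_l$, with $e_l=\sqrt{U^2/16+l^2V^2}$. All levels outside the $h_2$ block are $\pm e_1$ or $\pm U/4$. For $V>0$ the ground state $\ket g$ is therefore unique and lies in that block.

The operator $d_\uparrow$ maps the first pair of states to the second pair, times $1/\sqrt2$. Hence
\[
\langle d_\uparrow^\dagger d_\uparrow(\tau)\rangle=\tfrac12\bra ge^{ih_1\tau}e^{-ih_2\tau}\ket g.
\]
The symmetry $d\to d^\dagger$, $c\to-c^\dagger$ shows that $\langle d_\uparrow(\tau)d_\uparrow^\dagger\rangle$ is the complex conjugate of this. The real part of any expectation value of an $SU(2)$ matrix is half its trace, so
\begin{equation}
\G(\tau)=\tfrac12\tr\big(e^{ih_1\tau}e^{-ih_2\tau}\big).\label{eq:trace}
\end{equation}
Since $\sigma^y$ anticommutes with $h_1$ and $h_2$,
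\[
SR^\dagger\sigma^zRS^\dagger=e^{ih_1\tau/2}e^{-ih_2\tau}e^{ih_1\tau/2}\,\sigma^y .
\]
The state $S\ket0$ has $\sigma^y=1$, and the expectation value of the left side in it is real. That value is thus half the trace of the three exponentials, which proves Eq.~(\ref{eq:echo}).

With angle-independent noise, a gate with Bloch rotation $O$ gives the mean outcome $b+\mathbf e\cdot O\mathbf r$, for a fixed number $b$ and fixed vectors $\mathbf e,\mathbf r$. The signed average over $x_1$ removes $b$ and $e_x$. The average over $x_2$ removes $e_y$, and the average over $x_3$ removes $r_x$ and $r_y$. What remains is $\kappa\G(\tau)$ with $\kappa=e_zr_z$.

\subsection{Convergence}

Equation~(\ref{eq:trace}) gives $\omega_{1,2}=e_2\mp e_1$ and
\[
m_2=-\G''(0)=\tfrac12\tr(h_1-h_2)^2=V^2+U^2/4.
\]
Insert $\omega_1\omega_2=3V^2$, $\omega_1^2+\omega_2^2=10V^2+U^2/4$ and $\alpha\omega_1^2+(1-\alpha)\omega_2^2=m_2$ into Eq.~(\ref{eq:update}). This yields $Z=9V^2/(8V^2+m_2)$, as in Ref.~\cite{potthoff}.

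For $V\le t^*$ both frequencies are at most $\Omega$. The Fourier series of $\omega^2$ on $[-\Omega,\Omega]$ then gives
\[
m_2=\frac{\Omega^2}3(1+2y),\quad y=\sum_{n\ge1}\frac{6(-1)^n}{\pi^2n^2}\,\G\Big(\frac{n\pi}\Omega\Big),
\]
with $|y|\le1$. By Hoeffding's inequality, $|\bar y-\kappa y|\le s$ and $|\bar\kappa-\kappa|\le s$ hold in all $J$ iterations with probability at least $1-4Je^{-Ms^2/2}=0.95$. In that case $|\bar y/\bar\kappa-y|\le3s/|\kappa|$.

Put $z=V^2/t^{*2}$ and $u=U^2/36t^{*2}$. The update reads $z_{j+1}=z_j/(z_j+u_j)$ with $z_0=1$, where $u_j=(\bar m_2-V^2)/9t^{*2}\ge0$. It keeps $0<z_j\le1$. Moreover $|u_j-u|\le e$, where $e$ is the first term in Eq.~(\ref{eq:twobound}).

The update is increasing in $z_j$ and decreasing in $u_j$. So $z_J$ lies between the iterates for the constant values $u+e$ and $\max\{0,u-e\}$. For a constant value $v\ge0$, the $J$th iterate is $(1+v+\dots+v^J)^{-1}$. This exceeds $\max\{0,1-v\}$ by an amount between $0$ and $1/(J+1)$, and Theorem~\ref{thm:two} follows.

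\section{Preparing the low-energy state}\label{app:prep}

\subsection{Compressing the bath}

We use Wilson's energy shells~\cite{wilson} with one Lanczos chain per shell. This basis, the decay of occupations along the chains and the commutator argument below are due to Refs.~\cite{jiang,arunachalam}. We derive the version we need.

Exchange particles and holes for the modes with $\xi_k<0$, and drop the resulting constant. All bath energies are then $|\xi_k|$. Fix $L\ge2$ and group the modes by spin, sign of $\xi_k$ and shell. The \emph{regular} shells are $w<|\xi_k|\le2w$ with $w=W/2,\dots,W/2^L$. The \emph{soft} shell is $|\xi_k|\le W/2^L$.

Tridiagonalise each group, starting from its coupling vector $(V_k)$ and using the same basis for both spins. This gives chains $a_0,a_1,\dots$, in which only $a_0$ couples to the impurity. The hopping $\beta_j$ between $a_{j-1}$ and $a_j$ is at most half the width of the shell.

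Keep the first $L$ modes of each regular chain and the first mode of each soft chain. With the impurity these are $n_0\le4L^2+6$ modes. Let $H'$ be the compression of $H$ to the subspace in which all other modes are empty, and let $E_0'$ be its ground energy.

Take a ground state of $H$ or of $H'$, and a regular chain with single-particle matrix $h$. Write $\nu_j=\langle a_j^\dagger a_j\rangle$ and $N_j=\sum_{i\ge j}\nu_i$. Removing a particle cannot lower the energy, so $\langle a_i^\dagger[H,a_i]\rangle\ge0$, and likewise for $H'$. Summing over $i\ge j\ge1$ gives
\[
wN_j\le\sum_{i,l\ge j}h_{il}\langle a_i^\dagger a_l\rangle
\le|\beta_j\langle a_j^\dagger a_{j-1}\rangle|\le\frac w2\sqrt{N_j\nu_{j-1}} .
\]
Thus $N_j\le\nu_{j-1}/4$. Using $\nu_0\le1$ and $\nu_{j-1}=N_{j-1}-N_j$, we obtain
\begin{equation}
N_j\le5^{1-j}/4.\label{eq:decay}
\end{equation}

Now $H$ is the sum of $H'$, the hoppings across the cuts, and a nonnegative term. In a ground state of $H$, a regular cut contributes at most $w\sqrt{N_{L-1}N_L}\le3w\,5^{-L}$ in magnitude. The values of $w$ over all regular chains sum to at most $4W$. Each of the four soft cuts has norm at most $W/2^{L+1}$. Hence
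\begin{equation}
E_0\le E_0'\le E_0+\eta,\qquad\eta=4W/2^L.\label{eq:energy}
\end{equation}
We choose $L=O(\Lambda)$ so that $\eta$ is a small constant multiple of $\varepsilon^2\delta$.

\subsection{Trial state}

Store the retained modes in the Jordan-Wigner encoding. Occupy each mode independently with probability $1/[1+(j+1)^2]$, where $j$ is its depth in the chain and $j=0$ for the impurity. Call the resulting mixed state $\bar\rho_0$.

Let $D$ be the sum of the depths of the occupied modes. Since $(j+1)^2\le4^j$ and $\prod_{n\ge1}(1+n^{-2})<4$, we have $\bar\rho_0\ge4^{-D}2^{-8L-6}$. In a ground state $\psi'$ of $H'$, Eq.~(\ref{eq:decay}) gives $\langle D\rangle\le4L\cdot5/16$. By Markov's inequality, at least half the weight of $\psi'$ has $D\le5L/2$. Let $\phi$ be the normalised projection of $\psi'$ onto these configurations. Then
\begin{equation}
\bar\rho_0\ge a\ket\phi\!\bra\phi,\quad|\!\braket{\phi|\psi'}\!|^2\ge\tfrac12,\quad a=2^{-13L-6}.\label{eq:overlap}
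\end{equation}

Noise changes each single-qubit factor of $\bar\rho_0$ by at most $2p$ in norm, while the eigenvalues of each factor are at least $1/(L^2+1)$. The state actually prepared therefore obeys $\rho_0\ge\bar\rho_0/2$, provided that $4pn_0(L^2+1)\le1$.

\subsection{Filtering with a random stopping round}

We use three standard facts~\cite{gilyen,low,lintong}.
\begin{enumerate}
\item A sum of $\Ot(1)$ Pauli strings, each of weight $\Ot(1)$ and with coefficient $O(W)$, has a block encoding with normalisation $\lambda=\Ot(W)$ and $\Ot(1)$ gates.
\item Evolution for time $t$ can be implemented to error $\zeta$ with $O(\lambda t+\log\zeta^{-1})$ uses of this encoding.
\item For a threshold $E$, $O(\lambda\delta^{-1}\log\zeta^{-1})$ uses give a block encoding of a real function $F$ of the Hamiltonian. It has $|F|\le1$ on the spectrum, $F\ge1-\zeta$ at energies up to $E$, and $|F|\le\zeta$ above $E+\delta/4$.
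\end{enumerate}
We encode the coefficient $U/2W$ as $\bra0e^{-i\theta\sigma^y/2}\ket0$ on an ancilla. Then $|d\theta/dU|\le2/(\sqrt3W)$ and nothing else depends on $U$, so the scheme is direct.

One \emph{round} runs the circuit for $A=F(H')$ on fresh ancillas and accepts if they all read zero. Its diamond-norm error is at most $q=p\,\Ot(W/\delta)$. Let $P_j$ be the probability that the first $j$ noisy rounds accept, with $P_0=1$. Let $\Pi$ project onto $H'\le E+\delta/4$.

Repeated filtering is well known in the noiseless setting~\cite{meister}. The next lemma shows that a random stopping round makes it robust. It holds for any Hamiltonian and any initial state.

\begin{lemma}\label{lem}
Suppose that $2^mP_m\ge1$ and $4(q+2\zeta)<1$. Draw $j\in\{1,\dots,m\}$ with probability proportional to $2^j$, run $j$ rounds, and keep the shot if all of them accept. The shot is kept with probability at least $P_m/2$. The kept state is within $8(q+2\zeta)$, in trace norm, of a state supported on $\Pi$.
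\end{lemma}

\begin{proof}
Let $\rho_j$ be the unnormalised state after $j$ acceptances, so that $\tr\rho_j=P_j$. The noise bound gives $\|\rho_j-A\rho_{j-1}A\|_1\le qP_{j-1}$. Since $\|A\|\le1$ and $\|(1-\Pi)A\|\le\zeta$,
\[
\|\rho_j-\Pi A\rho_{j-1}A\Pi\|_1\le(q+2\zeta)P_{j-1}.
\]
The kept state is $\sum_{j=1}^m2^j\rho_j/\Sigma$, where $\Sigma=\sum_{j=1}^m2^jP_j\ge1$. The errors add up with total weight
\[
\frac1\Sigma\sum_{j=1}^m2^jP_{j-1}\le\frac{2(1+\Sigma)}\Sigma\le4 .
\]
The kept state is therefore within $4(q+2\zeta)$ of a nonzero positive operator supported on $\Pi$. Normalising that operator at most doubles the distance. Finally, the probability of keeping the shot is $\Sigma/(2^{m+1}-2)\ge P_m/2$.
\end{proof}

\subsection{Choosing the threshold}

Take $m=\log_2(32/a)=O(\Lambda)$ and require $m(q+\zeta)\le1/4$. Acceptance is a positive linear functional of the input, and $\rho_0\ge(a/2)\ket\phi\!\bra\phi$. For $E\ge E_0'$, Eq.~(\ref{eq:overlap}) therefore gives
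\[
P_m\ge\frac a2\Big[\frac12(1-\zeta)^{2m}-mq\Big]\ge\frac a8 .
\]

Scan $E$ over a grid of spacing $\delta/4$ covering $[-\lambda,\lambda]$, with $\Ot(1/a)$ shots per point. Select the lowest point whose observed acceptance rate is at least $a/16$. By the Chernoff bound, with probability at least $0.9$ every point with $P_m\ge a/8$ passes and every point with $P_m<a/32$ fails.

The selected point then has $E\le E_0'+\delta/4$ and $2^mP_m\ge1$, so Lemma~\ref{lem} applies. The kept state is within $O(q+\zeta)$ of a state with $H'\le E_0'+\delta/2$. By Eq.~(\ref{eq:energy}), that state has $\langle H\rangle\le E_0+\delta$.

Now let the ground level of $H$ be one spin multiplet of dimension $g\ge1$, with gap $\Delta\ge2\delta$. By interlacing, $H'$ has at most $g$ eigenvalues below $E_0+\Delta$. Every ground state of $H'$ has weight at most $\eta/\Delta<1$ outside the ground level of $H$. Projection from the ground level of $H'$ to that of $H$ is thus injective, and it commutes with spin rotations. The target is irreducible, so both levels have dimension $g$.

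It follows that $\Pi$ contains only ground states of $H'$. The kept state is then within $O(q+\zeta+\sqrt{\eta/\Delta})$ of a ground state of $H$. All such states have the same $\G$, because the spin-averaged anticommutator is a spin scalar.

\section{Time evolution and measurement}\label{app:time}

\subsection{Nested mode spaces}

We return to the original bath operators. Let $h=\mathrm{diag}(\xi_k)$, $\mathbf V=(V_k)$, $f_t=e^{iht}\mathbf V$ and $c_\sigma(f)=\sum_k\bar f_kc_{k\sigma}$. In the interaction picture of the bath, $d_\sigma(\tau)=\mathcal W^\dagger d_\sigma\mathcal W$, where the propagator $\mathcal W$ is generated by
\begin{equation}
H_d+\sum_\sigma\big[d_\sigma^\dagger c_\sigma(f_t)+\mathrm{H.c.}\big].\label{eq:int}
\end{equation}
Replacing $f_t$ by $g_t$ changes $\mathcal W$ by at most $4\tau\sup_t\|f_t-g_t\|$.

Let $\ell_*\ge1$ be the smallest integer with $2^{\ell_*}\ge W\tau$. At level $\ell=0,\dots,\ell_*$, divide $[0,\tau]$ into $2^\ell$ equal intervals $I$, and $[-W,W]$ into $2^{\ell_*-\ell}$ equal bins $B$. Each bin contains its left endpoint. Let $t_I$ and $\xi_B$ be the midpoints, and let $\chi_B$ project onto the modes with $\xi_k\in B$.

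For $t\in I$ and $\xi\in B$ we have $|(\xi-\xi_B)(t-t_I)|\le1/2$. Expand $e^{i(\xi-\xi_B)(t-t_I)}$ in a Taylor series with $r$ terms. This shows that $\chi_Bf_t$ lies within $2^{-r}\|\chi_B\mathbf V\|$ of
\[
K^0_{I,B}=\mathrm{span}\{\chi_Bh^nf_{t_I}:0\le n<r\}.
\]

We now make these spaces exactly nested. At level 0, set $K_{I,B}=K^0_{I,B}$. If $I'$ is a half of $I$ and $B'=B_1\cup B_2$, set $K_{I',B'}=QK^0_{I',B'}$. Here $Q$ is the orthogonal projector onto $K_{I,B_1}\oplus K_{I,B_2}$. Each $K_{I,B}$ has dimension at most $r$ and is supported on $B$. For $t\in I$ at level $\ell$,
\begin{equation}
\mathrm{dist}(\chi_Bf_t,K_{I,B})\le(\ell+1)2^{-r}\|\chi_B\mathbf V\|.\label{eq:dist}
\end{equation}
To prove this by induction, let $x=\chi_{B'}f_t$ and let $x^0$ be its best approximation in $K^0_{I',B'}$. Then $\|x-Qx^0\|\le\|x-Qx\|+\|x-x^0\|$. The first term is the sum in quadrature of the errors on $B_1$ and $B_2$. The second is at most $2^{-r}\|\chi_{B'}\mathbf V\|$.

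At level $\ell_*$ there is a single bin and $|I|\le1/W$. Let $Q_I$ project onto its space, let $h_I=Q_IhQ_I$, and let $t_0$ be the start of $I$. Define $g_t=e^{ih_I(t-t_0)}Q_If_{t_0}$. We have
\[
\partial_tQ_If_t=ih_IQ_If_t+iQ_Ih(1-Q_I)f_t .
\]
Integrating and using Eq.~(\ref{eq:dist}) gives $\|f_t-g_t\|\le2(\ell_*+1)2^{-r}W$. A choice $r=O(\Lambda)$ thus makes the error in $\mathcal W$ a small multiple of $\varepsilon$.

Let $\hat h_I$ be the second quantisation of $h_I$, and let $H_I$ be the operator (\ref{eq:int}) with $f_t$ replaced by $g_{t_0}$. The propagator generated with $g_t$ over $I$ is exactly
\begin{equation}
e^{i\hat h_I|I|}\,e^{-i(H_I+\hat h_I)|I|}.\label{eq:leaf}
\end{equation}
It acts on at most $2r+2$ modes.

\subsection{Circuit}

For each spin, the bath register holds the span of the level-0 spaces and the retained chain modes of Appendix~\ref{app:prep}. Its size is $n=\Ot(1+W\tau)$. Each of these spanning vectors is supported on one sign of $\xi_k$. The modes outside the register therefore factor off in their Fermi-sea state, and since they are never acted on, they can be omitted.

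After filtering, we append the new modes with no excitations. We then convert to the Bravyi-Kitaev encoding~\cite{bk} with $O(n)$ CNOT gates. Every Majorana operator becomes a Pauli string of weight $O(\log n)$, so a rotation of any two modes costs $O(\log n)$ gates.

Next we rotate, separately for each spin and sign of $\xi_k$, to a basis containing orthonormal bases of the level-0 spaces. Only $O(L^2)$ modes carry excitations, so only that many columns of the rotation matter. A QR decomposition implements them with $O(nL^2)$ two-mode rotations.

We then traverse the tree of intervals depth first, in time order. On entering $I'$, we change basis within each $K_{I,B_1}\oplus K_{I,B_2}$ so that the first modes span $K_{I',B'}$. This takes $O(r^2)$ two-mode rotations per bin, which are undone on leaving $I'$. At level $\ell_*$ we apply Eq.~(\ref{eq:leaf}). By facts 1 and 2 of Appendix~\ref{app:prep}, this costs $\Ot(1)$ gates at error $O(\varepsilon/2^{\ell_*})$.

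Every level contains $2^{\ell_*}$ pairs $(I,B)$. The whole evolution therefore has $\Ot(1+W\tau)$ gates.

\subsection{Error budget}

Write $d_\sigma=(\gamma_1+i\gamma_2)/2$ and $C_{ab}=\mathrm{Re}\langle\gamma_a(\tau)\gamma_b\rangle$. Then
\[
\langle\{d_\sigma(\tau),d_\sigma^\dagger\}\rangle=\tfrac12\big[C_{11}+C_{22}+i(C_{21}-C_{12})\big].
\]
To measure $C_{ab}$, prepare an ancilla in $\ket+$. Apply a controlled $\gamma_b$, the evolution and a controlled $\gamma_a$, and measure $\sigma^x$ on the ancilla.

Noise in this stage adds at most $p\,\Ot(1+W\tau)$ to the error. It is not amplified by post-selection, because it acts after acceptance has been decided. The preparation adds $O(q+\zeta)$, and in the gapped case a further $O(\sqrt{\eta/\Delta})$.

Take $\zeta$ to be a small multiple of $\varepsilon/m$. For a large enough constant $c$, Eq.~(\ref{eq:req}) implies every condition imposed on $p$ and makes the total bias at most $\varepsilon/2$. A further $O(\varepsilon^{-2})$ kept shots bring the statistical error below $\varepsilon/2$ with probability $0.9$.

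Including the scan, the number of shots is $\Ot\big(a^{-1}(\varepsilon^{-2}+W/\delta)\big)$, with $a^{-1}=O\big((W/\varepsilon^2\delta)^{13}\big)$. The classical work consists of single-particle linear algebra and the computation of the signal-processing angles. This proves Theorem~\ref{thm:any}.

\section{Lower bound}\label{app:lower}

We use the two-point argument familiar from robust statistics~\cite{chen}. Let $|U-U'|\le pW/2$. The corresponding angles of any rotation in a direct scheme satisfy $|\theta-\theta'|\le p$.

In the eigenbasis of its axis, the rotation multiplies the off-diagonal element of a density matrix by $e^{-i\theta}$. With probability $p/2$, replace it by a channel that multiplies this element by
\[
z=(1-p/2)\,(e^{-i\theta'}-e^{-i\theta})/p .
\]
Since $|z|\le1$, this channel is a mixture of rotations, and the noise has strength at most $p$. For $U'$, use $-z$ instead.

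Both noisy gates multiply the element by $(1-p/2)(e^{-i\theta}+e^{-i\theta'})/2$. The scheme therefore has the same output distribution for $U$ and $U'$. If it succeeds for both, the two Green's functions differ by at most $2\varepsilon$. We apply this to two models with $N=1$.

\emph{Dependence on time.} Take $V_1=0$, $\xi_1=\mu=W$ and $0\le U\le W/2$. The ground state has a doubly occupied impurity and gap at least $W/2$, and $\G(\tau)=e^{i(\mu-U)\tau}$. Compare $U=0$ with $U'=\min\{pW/2,1/\tau\}$. The condition $2\sin(U'\tau/2)\le2\varepsilon$ gives $p\le5\varepsilon/W\tau$.

\emph{Dependence on the gap.} Take $\xi_1=0$, $\mu=W/2$, $V_1=V=3\Delta$ and $U=\mu+xV$ with $0\le x\le1/10$. We consider the time $2\pi/W$ and use $\nu=V/W$ as a small parameter.

At $\nu=0$, the lowest level consists of all states with a nonempty impurity. To first order it splits, in units of $V$, into the values
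\[
\frac x2\pm\sqrt{\frac{x^2}4+2},\qquad\frac x2\pm\sqrt{\frac{x^2}4+1},\qquad0,\qquad x.
\]
The lowest belongs to a single two-electron singlet and lies more than $0.4$ below the others. By degenerate perturbation theory, for small $\nu$ the ground state is unique, has gap at least $V/3=\Delta$, and is analytic in $(x,\nu)$, including at $\nu=0$. Hence $\G(2\pi/W)$ is analytic too.

At $\nu=0$ we have $\{d_\sigma(2\pi/W),d_\sigma^\dagger\}=2n_{-\sigma}-1$. So $\G$ equals the probability of double occupancy,
\[
\G\big|_{\nu=0}=\frac12-\frac x{2\sqrt{x^2+8}} .
\]
Its derivative in $x$ is below $-0.17$. For small $\nu$ it follows that $\partial_x\mathrm{Re}\,\G\le-1/6$ on the whole interval.

Compare $x=0$ with $x=\min\{pW/2V,1/10\}$. The condition $x/6\le2\varepsilon$, together with $\varepsilon<1/120$, gives $p\le72\varepsilon\Delta/W$. Combining the two bounds gives $p(W\tau+W/\Delta)\le77\varepsilon$, which is Theorem~\ref{thm:lower}.

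\end{document}
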